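\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\Dc}{\mathfrak{D}_{\circ}}
\newcommand{\Dinf}{\mathfrak{D}_{\infty}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{{\bf A short proof of quasi-regularity for infinite particle systems
with long range jumps}\footnote{2020 \textit{Mathematics Subject
Classification}. Primary 60K35; Secondary 60J46, 31C25.}
\footnote{\textit{Key words and phrases}. Dirichlet form, quasi-regularity,
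configuration space, interacting L\'evy processes.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of Esaki's theorem that the Dirichlet form
of an infinite particle system with long range jumps is quasi-regular. Square
roots of linear statistics have finite energy, and a weighted sum of them has
compact sublevel sets. These sets form the required nest. The argument uses one
integral estimate and weak compactness in a Hilbert space. It needs neither the
variance bound nor the condition on local densities in the original statement.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Markov processes with infinitely many interacting particles were first built on
lattices, where the configuration space is compact; see Spitzer \cite{Spi} and
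Liggett \cite{Lig}. For particles in $\R^d$ the configuration space $\M$ is not
even locally compact, and equilibrium dynamics are usually obtained from
Dirichlet forms. Let $\mu$ be a probability measure on $\M$, and write
$\xi^{xy}=\xi-\delta_x+\delta_y$ for the configuration $\xi$ after a jump from
$x$ to $y$. A jump kernel $\nu$ gives the form
\begin{equation}\label{form}
\EE(f,f)=\frac12\int\mu(d\xi)\int\xi(dx)\int dy\;
\nu(\xi,x;y)\,\{f(\xi^{xy})-f(\xi)\}^2 .
\end{equation}
A process exists once this form is closable and its closure is quasi-regular
\cite{MR}. The main point in quasi-regularity is to find a nest of compact sets.

Two methods have been used for this on configuration spaces. Ma and R\"ockner
\cite{MR00} build a complete metric from suprema of linear statistics, dominate
the square fields of all its distance functions by one integrable function, and
apply a capacity criterion of the kind developed in \cite{RS}. Kondratiev,
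Lytvynov and R\"ockner \cite{KLR} carried this over to jump dynamics of Gibbs
measures; see \cite{LO} for determinantal measures. In \cite{KLR} the mean total
rate of jumps out of a compact set is finite, which excludes stable kernels.

The second method, due to Osada \cite{O96}, uses explicit cut-off functions.
With it Esaki \cite[Theorem 2.1]{E} proved quasi-regularity for kernels of
stable type whose index exceeds the growth order of the density of $\mu$. His
proof orders the particles by their distance from the origin and measures their
excess in dyadic balls. It bounds the square field of the resulting cut-off by a
sum over pairs of dyadic shells, and it controls the particle numbers through a
variance assumption. For kernels that do not depend on $\xi$, Esaki and Tanemura
\cite[Lemma 2.1]{ET} later stated the theorem without that assumption and
without the one on local densities, referring for the proof to their theorem on
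labeled particles.

Our proof of Esaki's theorem needs no metric, no capacity and no estimate for a
cut-off function. A jump from $x$ to $y$ changes the linear statistic
$\la\phi,\xi\ra=\int\phi\,d\xi$ by $\phi(y)-\phi(x)$, whatever the other
particles do. So a first moment computation shows that
$\sqrt{1+\la\phi,\cdot\ra}$ lies in the domain of the form. The domain is
complete, hence it contains
\[
V=\sum_{k}c_k\sqrt{1+\la\phi_k,\cdot\ra}
\]
for any sequence of test functions $\phi_k\ge0$, provided that the weights
$c_k>0$ are small enough. For suitable $\phi_k$ the sublevel sets of $V$ are
compact, and they form a nest. No rate of decay of $c_k$ has to be computed.

Several ingredients are known. Functions with compact sublevel sets are a
standard source of tightness; see Beznea and R\"ockner \cite{BR} for the
superharmonic case. Linear statistics normalized by their energies enter the
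metrics of \cite{MR00,KLR}. Ren, Wang and Wittmann \cite{RWW} use cut-offs of a
concave function of the total mass as one step of a quasi-regularity proof for
absolutely continuous measures. What is added here is the observation that the
single function $V$ replaces both methods. We also give a short treatment of
closability, the other result of \cite{E}, along the lines of
\cite[Lemma 3.2]{KLR}. It is independent of the main proof.

The plan is as follows. Section 2 fixes the setting and states Theorems
\ref{main} and \ref{clos}, and Section 3 contains applications. Theorem
\ref{clos} is proved in Section 4. Theorem \ref{main} is proved in Section 5,
which can be read directly after Section 2.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Setup and main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The setting is that of \cite{E}. The particles live in a closed set
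$S\subset\R^d$ that contains $0$ and is the closure of its interior. Put
$U_r=\{x\in S;|x|\le r\}$. Let $\M$ be the Polish space of locally finite sums
$\xi=\sum_i\delta_{x_i}$, $x_i\in S$, with the vague topology, and let $\pi_r\xi$
be the restriction of $\xi$ to $U_r$. Denote by $\T$ the set of nonnegative
functions in $C_0^\infty(\R^d)$. We use two textbook facts \cite{Ka}.
\begin{enumerate}
\item[(M.1)] A subset of $\M$ is relatively compact if $\xi(K)$ is bounded on it
for each compact $K\subset S$.
\item[(M.2)] A finite Borel measure on $\M$ is determined by the integrals of
$e^{-\la\phi,\cdot\ra}$, $\phi\in\T$.
\end{enumerate}
The second is the uniqueness theorem for Laplace functionals; smooth $\phi$
suffice by mollification.

Let $\Dc$ be the space of \emph{local smooth} functions. These are the
$f:\M\to\R$ such that $f=f\circ\pi_r$ for some $r$, and
$(x_1,\dots,x_n)\mapsto f(\sum_i\delta_{x_i})$ is smooth on $S^n$ for every $n$.
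Such an $f$ is continuous. Indeed, let $\xi_k\to\xi$ and take $R>r$ such that
$\xi$ has no point with $|x|=R$. For large $k$ the configurations $\pi_R\xi_k$
and $\pi_R\xi$ have equally many points, and these can be listed so that they
converge.

Fix a probability measure $\mu$ on $\M$ and a measurable function
$\nu(\xi,x;y)\ge0$. On $\M\times S\times S$ put
\[
J(d\xi\,dx\,dy)=\tfrac12\,\nu(\xi,x;y)\,\mu(d\xi)\,\xi(dx)\,dy,
\qquad \nabla f(\xi,x,y)=f(\xi^{xy})-f(\xi).
\]
Then the form \eqref{form} and its initial domain are
\[
\EE(f,g)=\int\nabla f\,\nabla g\,dJ,\qquad
\Dinf=\{f\in\Dc\cap L^2(\mu);\ \EE(f,f)<\infty\}.
\]
Our first assumption is
\begin{enumerate}
\item[(A.1)] $(\EE,\Dinf)$ is closable on $L^2(\mu)$.
\end{enumerate}
The domain $\DD$ of the closure is a Hilbert space with the norm
$\|f\|_1=(\|f\|_{L^2(\mu)}^2+\EE(f,f))^{1/2}$.

The next conditions involve the $1$-correlation function $\rho^1$ of $\mu$, which
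satisfies $\int\la h,\xi\ra\,\mu(d\xi)=\int_S h\rho^1dx$ for Borel $h\ge0$, and a
function $p\ge0$ on $(0,\infty)$.
\begin{enumerate}
\item[(B.0)] $\nu(\xi,x;y)\le C_1p(|x-y|)$ almost everywhere for
$\mu(d\xi)\xi(dx)dy$.
\item[(B.1)] $\rho^1(x)=O(|x|^\kappa)$ as $|x|\to\infty$, where $\kappa\ge0$.
\item[(B.2)] $p(r)=O(r^{-d-\alpha})$ as $r\to\infty$, where $\alpha>\kappa$.
\item[(B.3)] $p(r)=O(r^{-d-\beta})$ as $r\downarrow0$, where $0<\beta<2$.
\end{enumerate}
It is understood that $\rho^1$ and $p$ are locally integrable, on $S$ and on
$(0,\infty)$ respectively. Both conventions are in force in \cite{E}: its
variance condition presupposes that $\xi(U_r)$ has finite mean, and its proof
bounds $p$ on all of $(0,\infty)$ by a multiple of
$r^{-d-\beta}\1(r<1)+r^{-d-\alpha}\1(r\ge1)$. We shall see that (B.0)--(B.3) are
needed only through the following consequence.
\begin{enumerate}
\item[(F)] For every $\phi\in\T$,
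\[
\int\la\phi,\xi\ra\,\mu(d\xi)<\infty,\qquad
\int\{\phi(y)-\phi(x)\}^2\,dJ<\infty .
\]
\end{enumerate}

We recall the definitions from \cite[Chapters III and IV]{MR}. For closed
$F\subset\M$ let $\DD_F$ consist of the $f\in\DD$ that vanish $\mu$-a.e.\ outside
$F$. An increasing sequence of closed sets $F_n$ is a \emph{nest} if
$\bigcup_n\DD_{F_n}$ is dense in $\DD$. A function is \emph{quasi-continuous} if
its restriction to each set of some nest is continuous. A set is
\emph{exceptional} if it misses all the sets of some nest. A Dirichlet form
$(\EE,\DD)$ is \emph{quasi-regular} if
\begin{enumerate}
\item[(C.1)] some nest consists of compact sets;
\item[(C.2)] the elements with quasi-continuous versions are dense in $\DD$;
\item[(C.3)] countably many quasi-continuous functions in $\DD$ separate the
points outside an exceptional set.
\end{enumerate}

The main theorem is the following.

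\begin{theorem}\label{main}
Assume {\rm(A.1)} and {\rm(B.0)--(B.3)}, or more generally {\rm(A.1)} and
{\rm(F)}. Then $(\EE,\DD)$ is a quasi-regular Dirichlet form on $L^2(\mu)$.
\end{theorem}

Every quasi-regular Dirichlet form has an associated special standard process
\cite[Theorem IV.3.5]{MR}. Since $\EE$ is symmetric, we recover the existence
result of \cite{E}.

\begin{cor}
Under the assumptions of Theorem \ref{main}, $(\EE,\DD)$ is associated with a
$\mu$-symmetric special standard process on $\M$.
\end{cor}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 2.1]{E}. That theorem has two more
hypotheses, which we do not use. One is (A.2), that the local density functions
of $\mu$ lie in $L^q$ for some $q>1$. The other is (B.4), that
$\mathrm{Var}[\xi(U_r)]/(\mathbb{E}[\xi(U_r)])^2=O(r^{-\delta})$ for some
$\delta>0$.
\end{remark}

We turn to a criterion for (A.1). Let $\Phi:S\to\R\cup\{\infty\}$ be Borel and
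finite a.e., and let $\Psi:S^2\to\R\cup\{\infty\}$ be Borel and symmetric. For
$\x=(x_1,\dots,x_n)$ put
$\mathcal H(\x)=\sum_i\Phi(x_i)+\sum_{i<j}\Psi(x_i,x_j)$. The following notion is
due to Osada \cite{O13a,O13b}.

\begin{defi}\label{qg}
The measure $\mu$ is \emph{$(\Phi,\Psi)$-quasi-Gibbs} if there are integers
$b_r\uparrow\infty$ and measures $\mu^n_{r,k}$ with two properties.
\begin{enumerate}
\item[(1)] As $k\to\infty$, $\mu^n_{r,k}$ increases and converges weakly to
$\mu(\,\cdot\cap\{\xi(U_{b_r})=n\})$.
\item[(2)] Under $\mu^n_{r,k}$, given almost any configuration $\zeta$ outside
$U_{b_r}$, the conditional law of $\pi_{b_r}\xi$ lies between two positive
multiples of the image of $e^{-\mathcal H(\x)}d\x$, $\x\in U_{b_r}^n$, under
$\x\mapsto\sum_i\delta_{x_i}$. The multiples may depend on $r,n,k,\zeta$.
\end{enumerate}
\end{defi}

We also require that no particle jumps into a hard core.
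\begin{enumerate}
\item[(H)] For $J$-a.e.\ $(\xi,x,y)$, $\Psi(y,z)<\infty$ at every point $z$ of
$\xi-\delta_x$.
\end{enumerate}
This is automatic if $\Psi$ is finite off the diagonal, as the logarithmic, Riesz
and Lennard-Jones potentials are.

\begin{theorem}\label{clos}
If $\mu$ is $(\Phi,\Psi)$-quasi-Gibbs and {\rm(H)} holds, then {\rm(A.1)} holds.
\end{theorem}

\begin{remark}
The arXiv text of \cite[Theorem 2.5]{E} has a semicontinuity condition on the
potentials in place of (H). In \cite[Section 2]{ET} it is quoted with an added
equivalence of Palm measures. Some condition on hard cores is indeed necessary.
Take $S=[0,3]$, $\nu=1$, $\Phi=0$, and let $\Psi(x,y)$ be $\infty$ for
$|x-y|\le1$ and $0$ otherwise. Let $\mu$ be the law of two independent uniform
points conditioned to be more than $1$ apart. If $g\ne0$ is even, smooth and
supported in $(-1,1)$, then $f(\xi)=\sum_{i<j}g(x_i-x_j)$ vanishes $\mu$-a.e., but
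$0<\EE(f,f)<\infty$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Interacting stable processes}

Let $S=\R^d$ and $\nu(\xi,x;y)=|x-y|^{-d-\alpha}$ with $0<\alpha<2$. The
Sine$_2$, Ginibre and Airy$_2$ point fields are quasi-Gibbs with logarithmic
$\Psi$ \cite{O13a,O13b}. The first two have constant density, and the third has
$\rho^1(x)=O(|x|^{1/2})$. Theorems \ref{main} and \ref{clos} therefore give the
interacting $\alpha$-stable systems of \cite{E}: for all $\alpha$ in the first two
cases, and for $\alpha>1/2$ in the third.

\subsection{An integral condition on the density}

Suppose that (B.0) holds, that $\rho^1$ is locally integrable, and that
$\int(1\wedge|z|^2)p(|z|)dz<\infty$. Then (F) follows from
\begin{equation}\label{intcond}
\int_S dx\,\rho^1(x)\int_A\1(|x-y|\ge1)\,p(|x-y|)\,dy<\infty
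\quad\text{for all compact }A\subset S.
\end{equation}
To see this, take $A=S\cap\operatorname{supp}\phi$. The function $\Gamma_\phi$ in
\eqref{gamma} below is bounded, and it is at most
$\|\phi\|_\infty^2\int_Ap(|x-y|)dy$ when $x$ is at distance at least $1$ from $A$.

In \cite[Remark 2.3(ii)]{E} it is suggested that (B.2) could be replaced by the
inequality $\int_Sdx\,\rho^1(x)\int_Ap(|x-y|)dy\le R\int_A\rho^1dy$. That
inequality implies \eqref{intcond}, so the suggestion is correct for every
L\'evy kernel $p$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{clos}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first show that jumps do not lead into null sets.

\begin{lemma}\label{null}
Under the assumptions of Theorem \ref{clos}, if $N\subset\M$ is Borel and
$\mu(N)=0$, then $\xi\notin N$ and $\xi^{xy}\notin N$ for $J$-a.e.\ $(\xi,x,y)$.
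\end{lemma}

\begin{proof}
The claim about $\xi$ is clear. The setwise limit of the increasing measures
$\mu^n_{r,k}$ is also their weak limit. Hence the convergence in Definition
\ref{qg}(1) is setwise, and $\mu^n_{r,k}\le\mu$. Fix $r,n,k$ and put $U=U_{b_r}$,
$\lambda=\mu^n_{r,k}$. By the lower bound in Definition \ref{qg}(2), the set
\[
N_\zeta=\Big\{\x\in U^n;\ \mathcal H(\x)<\infty,\
\zeta+\sum_i\delta_{x_i}\in N\Big\}
\]
is Lebesgue null for almost every $\zeta$. By Fubini's theorem, for a.e.\
$(\x,y)\in U^n\times U$, replacing any one coordinate of $\x$ by $y$ gives a point
outside $N_\zeta$.

Now use the upper bound in Definition \ref{qg}(2). For
$\lambda(d\xi)\xi(dx)dy$-a.e.\ $(\xi,x,y)$ with $x,y\in U$, the points of $\xi$ in
$U$ have finite energy $\mathcal H$, and either $\xi^{xy}\notin N$ or the points
of $\xi^{xy}$ in $U$ have infinite energy. On $\{\nu>0\}$ the second alternative
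occurs only on a null set, by (H) and because $\Phi(y)<\infty$ a.e. It remains to
let $k\to\infty$, sum over $n$, and let $r\to\infty$.
\end{proof}

Let $f_n\in\Dinf$ be $\EE$-Cauchy and tend to $0$ in $L^2(\mu)$. Then $\nabla f_n$
has a limit in $L^2(J)$. Along a subsequence, $f_n\to0$ outside a $\mu$-null Borel
set, so $\nabla f_n\to0$ $J$-a.e.\ by Lemma \ref{null}. The limit is therefore
$0$, that is, $\EE(f_n,f_n)\to0$. Applied to a constant sequence, this also shows
that $\EE$ is well defined on $\mu$-classes. Theorem \ref{clos} is proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with the only estimate on the jump kernel.

\begin{lemma}\label{est}
Conditions {\rm(B.0)--(B.3)} imply {\rm(F)}.
\end{lemma}

\begin{proof}
Let $\phi\in\T$. The first integral in (F) is $\int_S\phi\rho^1dx<\infty$. By
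(B.0), the second is at most $\frac12C_1\int_S\rho^1\Gamma_\phi\,dx$, where
\begin{equation}\label{gamma}
\Gamma_\phi(x)=\int_S\{\phi(y)-\phi(x)\}^2p(|x-y|)\,dy .
\end{equation}
Since $\{\phi(y)-\phi(x)\}^2\le C_\phi(1\wedge|x-y|^2)$, conditions (B.2) and
(B.3) show that $\Gamma_\phi$ is bounded. For large $|x|$ we have $\phi(x)=0$, and
$|x-y|\ge|x|/2$ for $y\in\operatorname{supp}\phi$. Hence
$\Gamma_\phi(x)=O(|x|^{-d-\alpha})$. So $\rho^1\Gamma_\phi$ is locally integrable
and $O(|x|^{\kappa-\alpha-d})$, and it is integrable because $\alpha>\kappa$.
\end{proof}

From now on we assume (A.1) and (F). We have
$\nabla\la\phi,\cdot\ra=\phi(y)-\phi(x)$, and the functions $e^{-t}$ and
$\sqrt{1+t}$ are smooth and $1$-Lipschitz on $[0,\infty)$. Therefore (F) gives
\begin{equation}\label{test}
e^{-\la\phi,\cdot\ra}\in\Dinf,\qquad \sqrt{1+\la\phi,\cdot\ra}\in\Dinf
\qquad(\phi\in\T).
\end{equation}
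We shall use the following standard fact twice (cf.\ \cite[Lemma I.2.12]{MR}).
\begin{enumerate}
\item[(W)] If $g_n$ is bounded in $\DD$ and $g_n\to g$ in $L^2(\mu)$, then
$g\in\DD$, $g_n\to g$ weakly in $\DD$, and $\EE(g,g)\le\liminf_n\EE(g_n,g_n)$.
\end{enumerate}
Indeed, each subsequence has a further subsequence that converges weakly in
$\DD$, its limit can only be $g$, and the norm is weakly lower semicontinuous.

\begin{lemma}\label{dir}
$(\EE,\DD)$ is a Dirichlet form. More precisely, $\DD$ is dense in $L^2(\mu)$, and
if $f\in\DD$ and $\theta:\R\to\R$ is $1$-Lipschitz with $\theta(0)=0$, then
$\theta\circ f\in\DD$ and $\EE(\theta\circ f,\theta\circ f)\le\EE(f,f)$. In
particular $\|\theta\circ f\|_1\le\|f\|_1$.
\end{lemma}

\begin{proof}
If $g\in L^2(\mu)$ is orthogonal to $\DD$, then $g^+\mu=g^-\mu$ by \eqref{test}
and (M.2), so $g=0$. For the second claim, take $f_n\in\Dinf$ with
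$\|f_n-f\|_1\to0$, and smooth $1$-Lipschitz functions $\theta_n$ that converge
uniformly to $\theta$. Then $g_n=\theta_n\circ f_n$ satisfies
$|\nabla g_n|\le|\nabla f_n|$, belongs to $\Dinf$, and tends to $\theta\circ f$ in
$L^2(\mu)$. Apply (W).
\end{proof}

Fix $\psi\in\T$ with $\psi(x)=1$ for $|x|\le1$ and $\psi(x)=0$ for $|x|\ge2$. List
the functions $\psi((\,\cdot-q)/s)$, with $q\in\mathbb Q^d$ and rational $s>0$, as
$\phi_1,\phi_2,\dots$. Put
\[
u_k=\sqrt{1+\la\phi_k,\cdot\ra},\qquad
V=\sum_{k=1}^\infty\frac{u_k}{2^k\|u_k\|_1},\qquad
K_n=\{\xi\in\M;\ V(\xi)\le n^2\}.
\]
Here $1\le\|u_k\|_1<\infty$ by \eqref{test}, and $V$ is defined pointwise with
values in $[0,\infty]$. The series also converges absolutely in $\DD$, and the
two sums agree $\mu$-a.e. Thus $V\in\DD$ and $\|V\|_1\le1$. In particular
$V<\infty$ $\mu$-a.e.

\begin{lemma}\label{nest}
The sets $K_n$ are compact and form a nest.
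\end{lemma}

\begin{proof}
As a sum of positive continuous functions, $V$ is lower semicontinuous, so $K_n$
is closed. Each $\la\phi_k,\cdot\ra$ is bounded on $K_n$, and each compact subset
of $S$ lies in some $\{\phi_k=1\}$. Hence $K_n$ is compact by (M.1).

Let $f\in\DD$ with $f\ge0$, and set
\[
f_n=\Big(f\wedge n-\frac Vn\Big)^+ .
\]
This function vanishes outside $K_n$. By Lemma \ref{dir}, $f_n\in\DD$ and
$\|f_n\|_1\le\|f\|_1+1$. Also $0\le f_n\le f$ and $f_n\to f$ $\mu$-a.e., so
$f_n\to f$ in $L^2(\mu)$. By (W), $f$ lies in the weak closure of
$\bigcup_n\DD_{K_n}$. This union is a linear subspace, so its weak closure is its
norm closure. Finally, every $f\in\DD$ is the difference of $f^+,f^-\in\DD$.
\end{proof}

Lemma \ref{nest} gives (C.1). Condition (C.2) holds because $\Dinf$ is dense in
$\DD$ and consists of continuous functions. For (C.3), let $\xi\ne\eta$ and pick
$x$ with $\xi(\{x\})\ne\eta(\{x\})$. Some $\phi_k$ equals $1$ at $x$ and vanishes
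at all other points of $\xi+\eta$, and then $u_k(\xi)\ne u_k(\eta)$. So the
continuous functions $u_k$ separate all points of $\M$. This proves Theorem
\ref{main}. \qed

\end{document}
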